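\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spt}{spt}

\title{The Sharp Growth Exponent for Partial Regularity of Stationary Pseudo-Harmonic Maps in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Evans' partial regularity theorem for stationary pseudo-harmonic maps from a pseudo-Hermitian three-manifold to a compact homogeneous space, provided that the energy on balls of radius $r$ is $O(r^2)$. The constant in this bound is arbitrary. We also prove that a sequence of such maps with a smooth weak limit can lose energy only along finitely many closed Reeb orbits. The exponent $2$ is sharp for every closed target: for each $\sigma<2$ there are nowhere continuous stationary maps whose energy on all balls is at most an arbitrarily small multiple of $r^\sigma$.
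\end{abstract}

\section{Introduction}

Let $(M,HM,J_b,\theta)$ be a closed pseudo-Hermitian manifold of real dimension three and $(N,h)$ a closed Riemannian manifold. Pseudo-harmonic maps, introduced by Barletta, Dragomir and Urakawa \cite{BDU}, are the critical points of the horizontal energy
\[
E_H(f)=\frac12\int_M|d_Hf|^2\,dV .
\]
A weakly pseudo-harmonic map is called stationary if it is also critical under the flows of the domain which preserve $HM$. The Carnot-Carath\'eodory distance gives $M$ Hausdorff dimension four, so the scale invariant energy of a ball is
\[
\Theta(p,r)=r^{-2}\int_{B(p,r)}|d_Hf|^2\,dV .
\]

The theory is well developed under convexity assumptions on the target. Jost and Xu \cite{JX} solved the Dirichlet problem in a convex ball. For nonpositively curved targets, the Eells-Sampson theorem was obtained by Chang and Chang \cite{CC} under a commutation condition, by Ren and Yang \cite{RY} on all closed pseudo-Hermitian manifolds, and by Dong \cite{D} on more general domains. For other targets, Zhao \cite{Z} treated initial maps in dimension at least five whose energy is small in terms of a pointwise gradient bound.

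Without convexity, the basic question is whether small energy on one ball implies regularity. For stationary harmonic maps this is the theorem of Evans \cite{E} and Bethuel \cite{B}, on which Lin's blow-up analysis \cite{L} rests. In the subelliptic setting, Haj\l asz and Strzelecki \cite{HS} proved continuity of sphere-valued $p$-harmonic maps at the conformally invariant exponent. Wang \cite{W} proved smoothness on Carnot groups near points satisfying a small energy condition, and deduced partial regularity for a class of maps which he calls stationary. The Riemannian proofs use the monotonicity formula twice: to bound the scale invariant energy, and to pass from smallness on one ball to smallness on all smaller balls. Our results show that criticality under contact flows yields neither such a formula nor, by itself, any regularity.

In this paper we show that the bound alone is enough, and that its exponent cannot be lowered. Consider the condition
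\begin{equation}\label{morrey}
\Theta(q,s)\le\Lambda\quad\text{for every ball $B(q,s)$ in the domain,}
\end{equation}
where $\Lambda$ is any finite number. For homogeneous $N$, we prove that a stationary map satisfying \eqref{morrey} is smooth near the centre of any small ball on which $\Theta$ is small. Hence it is smooth off a closed $\mathcal H^2$-null set (Theorem \ref{reg}). If a sequence of such maps has a smooth weak limit, then the lost energy lies on finitely many closed Reeb orbits (Theorem \ref{reeb}). In the other direction, for every $\sigma<2$ and every $N$ we construct nowhere continuous stationary maps with $\int_{B(q,s)}|d_Hf|^2\le\varepsilon s^\sigma$ on all balls (Theorem \ref{wild}). This includes the circle and the nonpositively curved targets of \cite{RY}. By comparison, Rivi\`ere's nowhere continuous harmonic maps \cite{R1} are not stationary, and weakly harmonic maps from Riemannian manifolds to the circle are smooth. We do not decide whether Theorem \ref{reg} holds for non-homogeneous targets, or whether its constant $\varepsilon_0$ can be chosen independently of $\Lambda$ for smooth maps.

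The paper is organized in the following way. Section \ref{s2} derives the stationarity identity. Section \ref{s3} shows that a blow-up limit with constant normalized stress tensor is isotropic. Section \ref{s4} regards the normalized stress tensor as a martingale, obtains a substitute for monotonicity at the points which carry most of the energy, and proves partial regularity. Section \ref{s5} treats concentration, and Section \ref{s6} constructs the nowhere continuous maps.

\section{Pseudo-Hermitian Manifolds and Stationary Maps}\label{s2}

In this section we fix notation and collect the tools which are quoted later. Let $T$ be the Reeb field, $G_\theta$ the Levi metric, $dV=|\theta\wedge d\theta|$ and $d$ the Carnot-Carath\'eodory distance. Small balls have volume comparable to $r^4$. The Sobolev-Poincar\'e inequality and Rellich's theorem hold on them (cf.\ \cite{J,HS}). We embed $N$ isometrically in a Euclidean space and denote by $S^2_1(\Omega,N)$ the maps with $d_Hf\in L^2$. Such a map is weakly pseudo-harmonic if
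\[
\Delta_Hf=\tr_{G_\theta}\mathrm{II}(d_Hf,d_Hf)
\]
in distributions, where $\mathrm{II}$ is the second fundamental form of $N$. Continuous weak solutions are smooth \cite{XZ}.

Fix a local orthonormal frame $X_1,X_2$ of $HM$ with $\theta([X_1,X_2])=1$. We use it to write horizontal vectors and symmetric forms as vectors and $2\times2$ matrices. The vector fields whose flows preserve $HM$ are
\[
V_\varphi=\varphi T+(X_2\varphi)X_1-(X_1\varphi)X_2 .
\]
Let $\cL\varphi$ be one half of the Lie derivative of $G_\theta$ along $V_\varphi$, restricted to $HM$. The Lie derivative of $\theta$ is $(T\varphi)\theta$, so $\tr\cL\varphi=T\varphi$ and $\operatorname{div}V_\varphi=2T\varphi$. By a change of variables, the derivative of $E_H$ along the flow of $V_\varphi$ is $-\int\la S_f,\cL\varphi\ra\,dV$, where
\[
S_f=|d_Hf|^2G_\theta-f^*h|_{HM}.
\]
Note that $S_f\ge0$, that $\tr S_f=|d_Hf|^2$, and that $S_f(J_be,J_be)=|df(e)|^2$.

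\begin{definition}
A stress is a measure $S$ with values in the symmetric forms on $HM$. It is stationary in $\Omega$ if $\int\la S,\cL\varphi\ra=0$ for all $\varphi\in C_c^\infty(\Omega)$. A map $f\in S^2_1(\Omega,N)$ is stationary if it is weakly pseudo-harmonic and $S_f\,dV$ is stationary.
\end{definition}

Smooth pseudo-harmonic maps are stationary. The local model is the Heisenberg group $\HH=\R^3$ with
\[
\theta_0=dt+y\,dx,\qquad X=\partial_x-y\partial_t,\qquad Y=\partial_y,\qquad T=[X,Y]=\partial_t ,
\]
and with dilations $(x,y,t)\mapsto(\lambda x,\lambda y,\lambda^2t)$. We write $\nabla=(X,Y)$ and $B_R=B(0,R)$. Every rotation of the frame is induced by an automorphism. On $\HH$ we denote $\cL$ by $\cL_0$. For a symmetric matrix $S=(a,b,c)$ with diagonal entries $a,b$ and off-diagonal entry $c$,
\begin{equation}\label{flat}
\la S,\cL_0\varphi\ra=a\,XY\varphi-b\,YX\varphi+c\,(Y^2-X^2)\varphi .
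\end{equation}
Every $p\in M$ is the origin of a Darboux chart in which $\theta=\theta_0$ and $(X_1,X_2)=(X,Y)$ at $p$. These charts can be chosen with uniform bounds, and in them
\begin{equation}\label{chart}
|\cL\varphi-\cL_0\varphi|\le C\big(d(p,\cdot)|\nabla^2\varphi|+|\nabla\varphi|+|\varphi|\big).
\end{equation}
Rescaling at $(p,r)$ means dilating this chart by $1/r$. As $r\to0$ the rescaled structures converge smoothly to that of $\HH$.

The first tool is the div-curl inequality of \cite{CLMS}. Let $B$ be a small ball, $\xi\in L^2(3B)$ a divergence free horizontal field, $g\in S^2_1$ supported in $2B$, and $b$ a bounded function. Then
\begin{equation}\label{dc}
\Big|\int b\,\la\xi,\nabla_Hg\ra\Big|\le C\|b\|_{BMO(3B)}\|\xi\|_{L^2(3B)}\|\nabla_Hg\|_{L^2}.
\end{equation}
Indeed, $dV$ is Haar measure in a Darboux chart. The proof in \cite{CLMS}, with the Sobolev-Poincar\'e exponents $8/5$ and $8/3$, places $\la\xi,\nabla_Hg\ra$ in the Hardy space of $\HH$, whose dual is $BMO$ \cite{FS}.

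The second tool consists of adjacent systems of dyadic cubes. We reindex their generations by powers of two.

\begin{lemma}[{\cite[Theorem 4.1]{HK}}]\label{cubes}
There are integers $n_0,j_0$ depending only on $M$ with the following property. Given $r>0$, put $r_k=2^{-k}r$. There are $n_0$ nested sequences $(\mathcal Q^\iota_k)_k$ of Borel partitions of $M$, such that the sets in $\mathcal Q^\iota_k$ have diameter at most $r_k$, and every ball $B(p,4r_j)$ lies in a set of $\mathcal Q^\iota_{j-j_0}$ for some $\iota$.
\end{lemma}

\section{Blow-up Limits}\label{s3}

In Sections \ref{s3}--\ref{s5} the isometry group of $N$ acts transitively. In this section we study limits whose normalized stress is constant, in the spirit of the blow-up method of De Philippis and Rindler \cite{DR}.

\begin{theorem}\label{iso}
Let $f_n$ be stationary maps on $B(p_n,R_nr_n)$ satisfying \eqref{morrey}, where $R_n\to\infty$ and $R_nr_n\to0$. Let $\varepsilon_n>0$ be bounded. Suppose that, after rescaling at $(p_n,r_n)$, the stresses $\varepsilon_n^{-1}S_{f_n}dV$ converge weakly to $A\nu$. Here $A$ is a constant matrix of trace one, and $\nu\neq0$ is a measure with $\nu(B_R)\le CR^2$ for $R\ge1$. Then $A=\frac12I$.
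\end{theorem}

We first treat positive definite $A$, where only stationarity is needed.

\begin{lemma}\label{liou}
Let $\nu\ne0$ be a nonnegative measure on $\HH$ with $\nu(B_R)\le CR^2$ for $R\ge1$. If $A$ is constant and positive definite and $A\nu$ is stationary, then $A$ is a multiple of $I$.
\end{lemma}

\begin{proof}
Otherwise, after a rotation, $A=(a,b,0)$ with $a>b>0$, and
\begin{equation}\label{const}
\int\big((a-b)XY\varphi+bT\varphi\big)\,d\nu=0 .
\end{equation}
Let $\chi_R(y)=\chi(y/R)$, where $\chi$ is even, nonincreasing in $|y|$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Taking $\varphi=\chi_R(y)\psi(x,t)$ gives
\begin{equation}\label{transport}
\int\big(m_R\psi_t+(a-b)\chi_R'\psi_x\big)\,d\nu=0,\qquad m_R=b\chi_R+(a-b)|y\chi_R'| .
\end{equation}
Let $\nu_R$ be the projection of $m_R\nu$ to the $(x,t)$-plane. Since $(a-b)|\chi_R'|\le m_R/R$, \eqref{transport} is a continuity equation for $\nu_R$, with time $t$ and speed at most $1/R$. By finite speed of propagation,
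\[
\nu_R\big([-R,R]\times[t_0,t_0+1]\big)\le\nu_R\big([-6R,6R]\times[t_1,t_1+1]\big)
\]
whenever $R\ge1$ and $|t_0|,|t_1|\le R^2$. The average of the right side over $t_1$ is at most $CR^{-2}\nu(B_{CR})\le C$. Letting $R\to\infty$, we find that the slabs $\{t_0\le t\le t_0+1\}$ have uniformly bounded $\nu$-measure.

We may therefore let $R\to\infty$ in \eqref{transport}, and we may also take $\psi$ independent of $x$. It follows that the projection of $\nu$ to the $(x,t)$-plane and the projection of $m_R\nu$ to the $t$-axis are invariant under translations in $t$. By the second fact, a fixed positive mass of each slab lies in a fixed bounded range of $y$. By the first, the mass at large $|x|$ is uniformly small. Thus $\nu([-R,R]^2\times[t_0,t_0+1])\ge c>0$ for some $R$ and all $t_0$.

Consequently the projections of $L^{-1}\chi(t/L)\nu$ to the $(x,y)$-plane converge, along a sequence $L\to\infty$, to a finite measure $\bar\nu\ne0$. Taking $\varphi=\psi(x,y)\chi(t/L)$ in \eqref{const} gives $\partial_x\partial_y\bar\nu=0$. The Fourier transform of $\bar\nu$ is then continuous and vanishes off the axes, which is a contradiction.
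\end{proof}

To exclude degenerate $A$ we use the equation and \eqref{morrey}.

\begin{lemma}\label{line}
Suppose that $v\in S^2_{1,loc}(\HH)$ satisfies $\int_{B_R}|\nabla v|^2\le CR^2$ for $R\ge1$, and $dv(e)=0$ for a constant unit vector $e$. Then $v$ is constant.
\end{lemma}

\begin{proof}
We may take $e=X$. Then $v=w(y,t')$ with $t'=t+xy$, and $Yv=w_y+xw_{t'}$. For bounded $K\subset\R^2$ and large $R$, the set $\{|x|\le R,\ (y,t')\in K\}$ lies in $B_{CR}$ and carries energy at least $\frac23R^3\int_K|w_{t'}|^2$. Hence $w=w(y)$. The energy in $B_R$ now grows at least like $R^3$ unless $w$ is constant.
\end{proof}

For $0<\tau\le1$, call a ball $B$ \emph{$\tau$-bad} if the mean of $|f-f_B|^2$ over $B$ exceeds $\tau^2$. Here $f_B$ is the mean of $f$. By Poincar\'e's inequality, $\Theta\ge c\tau^2$ on such a ball.

\begin{lemma}\label{bad}
There is $K=K(\tau,\Lambda)$ with the following property. If $B(q,s)$ is $\tau$-bad, $s\le K^{-2}$, and \eqref{morrey} holds in $B(q,Ks)$, then for every constant unit vector $e$,
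\[
\int_{B(q,Ks)}|df(e)|^2\ge s^2/K .
\]
\end{lemma}

\begin{proof}
Otherwise, rescale counterexamples with $K\to\infty$. By Rellich's theorem a subsequence converges in $L^2_{loc}$ to a nonconstant function which satisfies the assumptions of Lemma \ref{line}.
\end{proof}

\begin{lemma}\label{cacc}
Let $B$ be a ball of small radius $r$, and let $f$ be weakly pseudo-harmonic and satisfy \eqref{morrey} in $50B$. Let $U$ be the set of points of $\overline{2B}$ which are centres of $\tau$-bad balls of radius at most $45r$. Suppose that $U$ is covered by balls $B(q_i,s_i)$ with $q_i\in\overline{2B}$ and $s_i\le r$. Put $m=\sum s_i^2$ and $E=\int_{50B}|d_Hf|^2$. Then for every constant vector $c$,
\begin{equation}\label{caccineq}
\int_B|d_Hf|^2\le C\tau E+C(1+\Lambda)m+Cr^{-1}\|f-c\|_{L^2(50B)}E^{1/2},
\end{equation}
where $C$ depends only on $M$ and $N$.
\end{lemma}

\begin{proof}
Taking a supremum of cut-off functions, we obtain $0\le\zeta\le1$ with $\zeta=1$ on $U$ and
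\[
\int|\nabla_H\zeta|^2\le Cm,\qquad \int\zeta|d_Hf|^2\le4\Lambda m .
\]
We may thus assume that the closed set $G=\overline{2B}\setminus U$ is nonempty. Put $d(q)=d(q,G)$. Define $\tilde f$ on $3B$ by $\tilde f=f$ on $G$ and $\tilde f(q)=f_{B(q,2d(q))}$ elsewhere. The maximal theorem gives $\|\tilde f-c\|_{L^2(3B)}\le C\|f-c\|_{L^2(50B)}$.

Moreover $\|\tilde f\|_{BMO(3B)}\le C\tau$. To see this, let $B(q,s)\subset3B$ and let $q'\in G$ be nearest to $q$. If $s<d(q)/4$, the values of $\tilde f$ on $B(q,s)$ are means of $f$ over balls of comparable size inside $B(q',4d(q))$, which is not bad. If $s\ge d(q)/4$, put $B'=B(q',15s)$, which is not bad. On $B(q,s)$, the function $|\tilde f-f_{B'}|$ is bounded by the maximal function of $|f-f_{B'}|\one_{B'}$. In both cases the mean oscillation is at most $C\tau$.

Following H\'elein \cite{H}, choose Killing fields $K_a$ and smooth fields $Z_a$ on $N$ such that $v=\sum_a\la v,K_a\ra Z_a$ for all $v\in TN$. The horizontal fields $\xi_a=\la\nabla_Hf,K_a(f)\ra$ are divergence free. Let $\eta$ be a cut-off function for $B\subset2B$, and put $g_a=(1-\zeta)Z_a(f)$. Then
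\[
\int\eta(1-\zeta)|d_Hf|^2=\sum_a\int\la\xi_a\cdot\nabla_Hf,\eta g_a\ra=-\sum_a\int\la f-c,\xi_a\cdot\nabla_H(\eta g_a)\ra .
\]
The last integrand vanishes off $G$, so $f$ can be replaced there by $\tilde f$. Write $\eta g_a=\eta(g_a-\bar g_a)+\eta\bar g_a$, where $\bar g_a$ is the mean over $2B$. By \eqref{dc} and Poincar\'e's inequality, the first part contributes at most $C\tau E^{1/2}(E+m)^{1/2}$. The second contributes at most the last term of \eqref{caccineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
The limit $A\nu$ is stationary and $A\ge0$. By Lemma \ref{liou}, it suffices to exclude $\det A=0$. In that case there is a unit vector $e$ such that the rescaled maps satisfy $\int_{B_R}|df_n(e)|^2=o(\varepsilon_n)$ for every $R$. Let $c_n$ be the mean of $f_n$ on $B_1$. Rellich's theorem and Lemma \ref{line} show that $\varepsilon_n^{-1/2}(f_n-c_n)\to0$ in $L^2_{loc}$.

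Fix $\tau$ and $R\ge1$, and apply Lemma \ref{cacc} to the rescaled ball of radius $R$. Since $f_n-c_n\to0$ in $L^2_{loc}$, the radii of the bad balls tend to zero uniformly. Apply the $5r$-covering lemma to their $K$-fold enlargements. By Lemma \ref{bad} this gives a cover with
\[
m\le C(\tau,\Lambda)\int_{B_{3R}}|df_n(e)|^2=o(\varepsilon_n).
\]
Dividing \eqref{caccineq} by $\varepsilon_n$, we obtain $\nu(B_R)\le C\tau R^2$. As $\tau$ is arbitrary, $\nu=0$, which is a contradiction.
\end{proof}

\section{Partial Regularity}\label{s4}

In this section we prove the main regularity theorem. Hausdorff measure is taken with respect to $d$.

\begin{theorem}\label{reg}
Let $M$ be a closed pseudo-Hermitian three-manifold, $N$ a compact homogeneous Riemannian manifold, and $\Lambda<\infty$. There are $\varepsilon_0,\bar r,C>0$ with the following property. Let $f$ be stationary and satisfy \eqref{morrey} in an open set $\Omega\subset M$. If $B(p_0,r)\subset\Omega$, $r\le\bar r$ and $\Theta(p_0,r)\le\varepsilon_0$, then $f$ is smooth in $B(p_0,r/2)$ and
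\begin{equation}\label{decay}
\Theta(q,s)\le C\frac sr\,\Theta(p_0,r)\qquad\text{for }q\in B(p_0,r/2),\ s\le r/2 .
\end{equation}
Consequently $f$ is smooth outside a relatively closed subset of $\Omega$ of zero $\mathcal H^2$-measure.
\end{theorem}

Let $\mu$ be the restriction of $|d_Hf|^2dV$ to $B(p_0,r)$. On this ball write $S_f\,dV=A\mu$, so that $A\ge0$ and $\tr A=1$. Put $\varepsilon=\Theta(p_0,r)$ and $r_j=2^{-j}r$. For $p\in B(p_0,r/2)$ and $j\in\mathbb Z$, set $\Theta_j=r_j^{-2}\mu(B(p,r_j))$. Then $\Theta_j\le\varepsilon$ for $j\le0$, and $\Theta_{j+1}\le4\Theta_j$.

Let $\mathbb E^\iota_k$ be conditional expectation for $\mu$ with respect to the partitions of Lemma \ref{cubes}. Put $\Delta^\iota_k=\mathbb E^\iota_{k+1}A-\mathbb E^\iota_kA$, and define for $\mu$-almost every $p$
\[
\delta_j(p)^2=\sum_\iota\sum_{k\ge j-j_0}2^{j-k}\,\mathbb E^\iota_{j-j_0}\big(|\Delta^\iota_k|^2\big)(p).
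\]
Martingale differences are orthogonal and $|A|\le1$. Hence
\begin{equation}\label{square}
\int\sum_{j\ge0}\delta_j^2\,d\mu\le C\varepsilon r^2 .
\end{equation}
Fix $p$. Choose $Q_j\in\mathcal Q^\iota_{j-j_0}$ containing $B(p,4r_j)$, and let $A_j$ be the $\mu$-mean of $A$ on $Q_j$.

\begin{lemma}\label{freeze}
Let $\psi$ be a matrix function supported in $B(p,4r_j)$. Suppose that $|\psi(q)-\psi(q')|\le(\ell(q)+\ell(q'))\,d(q,q')$ on $Q_j$ for a function $\ell\ge0$. Then
\[
\Big|\int\la A-A_j,\psi\ra\,d\mu\Big|\le C\delta_j(p)\,r_j\,\mu(Q_j)^{1/2}\|\ell\|_{L^2(Q_j,\mu)} .
\]
\end{lemma}

\begin{proof}
The integral equals $\sum_{k\ge j-j_0}\int_{Q_j}\la\Delta^\iota_k,\psi-\mathbb E^\iota_k\psi\ra\,d\mu$. In $L^2(Q_j,\mu)$ the two factors have norms at most $2^{(k-j)/2}\delta_j(p)\mu(Q_j)^{1/2}$ and $2r_k\|\ell\|$. Now sum over $k$.
\end{proof}

The next lemma says that the stress is almost isotropic at the scales where the density is comparable to its earlier maximum.

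\begin{lemma}\label{near}
For each $\kappa\in(0,1)$ there are an integer $n$ and a number $\eta>0$, depending also on $\Lambda$, with the following property. Let $r\le\eta$, $0<\Theta^*\le\eta$ and $j\ge n$. Suppose that $\Theta_i\le\Theta^*$ for $i\le j$, that $\Theta_j\ge\kappa\Theta^*$, and that $\delta_i^2\le\eta$ for $j-n\le i\le j$. Then $|A_j-\frac12I|\le\kappa$.
\end{lemma}

\begin{proof}
Take counterexamples with $n\to\infty$ and $\eta\to0$. Rescale at $(p,r_j)$ and divide the energy by $\Theta^*$. Along a subsequence the energy measures converge to $\nu$, with $\nu(\overline{B_1})\ge\kappa$ and $\nu(B_R)\le4R^2$ for $R\ge1$. We may also assume that $A_{j-m}$ converges to some $A^{(m)}$ for each $m\ge0$. By Lemma \ref{freeze} with constant $\ell$, the limit stress is $A^{(m)}\nu$ on $B_{2^{m+2}}$. So all $A^{(m)}$ coincide, and Theorem \ref{iso} gives $A^{(0)}=\frac12I$, a contradiction.
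\end{proof}

On a range of almost isotropic scales there is a substitute for monotonicity. The arctangent Hamiltonian in its proof was used by Rivi\`ere \cite{R2} for Legendrian surfaces. Here it does not produce a nonnegative integrand. What matters is that the error is controlled by $\sum\delta_j^2$ rather than by $\sum\delta_j$.

\begin{lemma}\label{mono}
There are $C_*\ge1$ and $\kappa_0>0$, depending only on $M$, with the following property. Let $r$ be small, $2\le i<J$, and $\Theta_j\le\Theta^*$ for all $j\le J$. Suppose that $|A_j-\frac12I|\le\kappa\le\kappa_0$ for $i<j\le J$, and that $\sum_{i<j\le J}\delta_j^2\le\eta\le1$. Then
\[
\Theta_J\le C_*\big(\Theta_i+(\kappa+\sqrt\eta+r)\Theta^*\big).
\]
\end{lemma}

\begin{proof}
In the chart at $p$, put $z=(x,y)$ and $\tilde t=t+xy/2$, and define
\[
\varphi_0=\arg(|z|^2+4\sqrt{-1}\,\tilde t),\qquad \gamma=\frac{|z|^2}{|z|^4+16\tilde t^2}.
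\]
Then $T\varphi_0=4\gamma$. We have $\cL_0|z|^2=0$ and $\cL_0\tilde t=\frac12I$, and the horizontal gradients of $|z|^2$ and $\tilde t$ are $O(|z|)$. The chain rule therefore gives $|\cL_0\varphi_0|\le C\gamma$. For small $\kappa_0$ it follows that
\begin{equation}\label{gain}
\la A_j,\cL_0\varphi_0\ra\ge\gamma\qquad(i<j\le J).
\end{equation}

Let $\varrho$ be a constant multiple of $(|z|^4+16\tilde t^2)^{1/4}$ with $\varrho\ge d(p,\cdot)$. Let $\chi$ be nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put $\chi_j=\chi(\varrho/r_j)$. Set
\[
\phi=\chi(2\varrho)\,c\tilde t+(1-\chi(2\varrho))\varphi_0 ,
\]
with $c>0$ so small that $\varphi_0-c\tilde t$ has the sign of $\tilde t$ on $\{\varrho\le1\}$. Then $\phi$ is smooth, $T\phi\ge0$, $T\phi=c$ on $\{\varrho\le\frac14\}$, and $\phi=\varphi_0$ on $\{\varrho\ge\frac12\}$. Let $\phi_j$ be the composition of $\phi$ with dilation by $1/r_j$.

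Take $l=J-j_1$, where the constant $j_1$ is such that $B(p,r_J)\subset\{\varrho\le r_l/4\}$. We may assume $l>i$, since otherwise $\Theta_J\le4^{j_1}\Theta_i$. Use the test function $\varphi=\phi_l-\phi_i$. Summing \eqref{chart} over dyadic annuli and using stationarity, we get $|\int\la A,\cL_0\varphi\ra d\mu|\le Cr\Theta^*$. Decompose
\[
\cL_0\varphi=\chi_l\cL_0\phi_l+\sum_{j=i}^{l-1}\psi_j-\chi_i\cL_0\phi_i,\qquad \psi_j=(\chi_j-\chi_{j+1})\cL_0\varphi_0 .
\]
The last term and $\psi_i$ contribute at most $C\Theta_i$ in absolute value. Note that $\mu(Q_j)\le C\Theta^*r_j^2$. By Lemma \ref{freeze} with $\ell=Cr_l^{-3}$, the first term contributes at least
\[
\frac12\int\chi_lT\phi_l\,d\mu-C(\kappa+\sqrt\eta)\Theta^*\ge c'\Theta_J-C(\kappa+\sqrt\eta)\Theta^* .
\]

The smooth functions $\psi_j$ vanish to second order on $\{z=0\}$. So Lemma \ref{freeze} applies to them with $\ell=Cr_j^{-4}|z|$. Put
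\[
\beta_j=r_j^{-4}\int_{Q_j}|z|^2d\mu,\qquad g=\int(\chi_{i+1}-\chi_l)\gamma\,d\mu .
\]
Summing a geometric series at each point shows that $\sum_{i<j<l}\beta_j\le C(g+\Theta^*)$, where $\Theta^*$ accounts for the regions $\varrho\le r_l$ and $\varrho\ge r_i/4$. By \eqref{gain} and the Cauchy-Schwarz inequality,
\[
\sum_{i<j<l}\int\la A,\psi_j\ra\,d\mu\ge g-C\sum_{i<j<l}\delta_j\sqrt{\Theta^*\beta_j}
\ge g-C\sqrt{\eta\,\Theta^*(g+\Theta^*)}\ge-C\sqrt\eta\,\Theta^* .
\]
Adding the contributions proves the lemma.
\end{proof}

\begin{lemma}\label{typical}
For every $L$ there is $C_L$, depending also on $\Lambda$, such that the following holds when $r$ and $\varepsilon$ are small in terms of $L$ and $\Lambda$. If $\sum_{j\ge0}\delta_j(p)^2\le L$, then $\Theta_j\le C_L\varepsilon$ for all $j$.
\end{lemma}

\begin{proof}
Put $\kappa=\min\{\kappa_0,1/(8C_*)\}$. Take $n$ and $\eta\le\kappa^2$ from Lemma \ref{near}, and assume $r\le\eta$. Write $\Theta^*_j=\max_{i\le j}\Theta_i$. We claim that, for $2\le a\le b$,
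\begin{equation}\label{block}
\sum_{a\le j\le b}\delta_j^2\le\eta\ \text{ and }\ \Theta_b^*\le\eta\quad\Longrightarrow\quad\Theta^*_b\le4^n\kappa^{-1}\Theta^*_a .
\end{equation}
If not, then $\Theta^*:=\Theta^*_b=\Theta_J$ for some $J\in(a+n,b]$, and $\Theta_{a+n}<\kappa\Theta^*$. Let $i$ be the last index in $[a+n,J)$ with $\Theta_i<\kappa\Theta^*$. Lemma \ref{near} applies to every $j\in(i,J]$. Lemma \ref{mono} then gives $\Theta^*\le4C_*\kappa\Theta^*\le\Theta^*/2$, which is absurd.

The integers $j\ge2$ split into at most $2L/\eta+2$ intervals, each of which is a single point or satisfies $\sum\delta_j^2\le\eta$. Passing from one interval to the next increases $\Theta_j^*$ by a factor of at most $4$. Hence \eqref{block} gives $\Theta_j^*\le C_L\varepsilon$ as long as $\Theta_j^*\le\eta$. If $4C_L\varepsilon\le\eta$, this holds for all $j$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
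We claim that there is $\lambda\in(0,1)$ such that $\Theta(p_0,\lambda r)\le\lambda\Theta(p_0,r)$ whenever $r$ and $\Theta(p_0,r)$ are small enough. Consider any sequence of maps and balls for which the radii and the values $\varepsilon_n>0$ of $\Theta$ tend to zero. Rescale the balls to radius one, and let $c_n$ be the mean of $f_n$. The functions $v_n=\varepsilon_n^{-1/2}(f_n-c_n)$ have energy one and $\|\Delta_Hv_n\|_{L^1}\le C\varepsilon_n^{1/2}$. A subsequence converges in $L^2_{loc}(B_1)$ to a harmonic function $v$, and $|\nabla v|\le C$ on $B_{1/2}$.

Fix $\tau$ and $s\le1/100$. We apply Lemma \ref{cacc} to the ball of radius $s$ with $c=c_n+\varepsilon_n^{1/2}v(0)$. Every point of a bad ball has $\Theta_j\ge c'\tau^2$ for some $j$. Given $L$, Lemma \ref{typical} and \eqref{square} show that for large $n$ the union of the bad balls has energy at most $C\varepsilon_n/L$. A bad ball of radius $s'$ has energy at least $c'\tau^2s'^2$. So the $5r$-covering lemma gives a cover with $m\le C\tau^{-2}\varepsilon_n/L$.

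Put $e(s)=\limsup\varepsilon_n^{-1}\int_{B(p_0,s)}|d_Hf_n|^2$. Divide \eqref{caccineq} by $\varepsilon_n$, and let $n\to\infty$, then $L\to\infty$, then $\tau\to0$. The result is
\[
e(s)\le Cs^2\,e(50s)^{1/2}.
\]
Since $e\le1$, three applications give $e(s)\le Cs^{7/2}$, with $C$ independent of the sequence. Choose $\lambda$ with $C\lambda^{7/2}<\lambda^3$. The claim follows by contradiction.

Iterating the claim from the balls $B(q,r/2)$ gives \eqref{decay}. By Poincar\'e's inequality and Campanato's criterion, $f$ is H\"older continuous in $B(p_0,r/2)$, and so it is smooth there. Finally, at every singular point $\Theta(p,r)>\varepsilon_0$ for all small $r$. Since $|d_Hf|^2\in L^1$, the usual covering argument shows that such points form an $\mathcal H^2$-null set.
\end{proof}

\section{Concentration Along Reeb Orbits}\label{s5}

In this section we locate the energy which is lost in a weak limit.

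\begin{theorem}\label{reeb}
Let $M,N,\Lambda$ be as in Theorem \ref{reg}, and let $f_n:M\to N$ be stationary maps satisfying \eqref{morrey}. Suppose that $f_n\rightharpoonup f$ in $S^2_1$ and
\[
|d_Hf_n|^2dV\rightharpoonup|d_Hf|^2dV+\nu .
\]
In any open set $U$ where $f$ is smooth, $\nu$ is a locally finite sum $\sum_im_i\,\theta|_{\gamma_i}$. Here the $\gamma_i$ are maximal Reeb trajectories in $U$, and the $m_i$ are constants bounded below by a positive number depending on $M,N,\Lambda$. In particular, if $f$ is smooth on $M$, then $\nu$ is carried by finitely many closed Reeb orbits.
\end{theorem}

\begin{proof}
Along a subsequence, $S_{f_n}dV\rightharpoonup S_f\,dV+A\nu$ with $A\ge0$ and $\tr A=1$. Suppose that the limit energy measure gives mass less than $\varepsilon_0r^2$ to a small closed ball of radius $r$. By \eqref{decay}, $f_n\to f$ uniformly near its centre. Testing the equation of $f_n$ with a cut-off of $f_n-f$ gives strong convergence there. Hence, for $p\in U\cap\spt\nu$ and locally uniformly small $r$,
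\begin{equation}\label{ahlfors}
\tfrac12\varepsilon_0r^2\le\nu(B(p,r))\le\Lambda r^2 .
\end{equation}
Thus $\spt\nu$ has zero volume in $U$. Outside $\spt\nu$ the convergence is strong, so $f$ is pseudo-harmonic there, and by continuity in all of $U$. Therefore $S_f\,dV$ is stationary in $U$, and so is $A\nu$.

By \eqref{ahlfors}, $\nu$-almost every $p\in U$ is a Lebesgue point of $A$. Along a sequence of radii tending to zero, the rescalings of $S_f\,dV+A\nu$ at such a point converge to $A(p)\nu_\infty$, where $\nu_\infty\ne0$ has quadratic growth. Theorem \ref{iso}, applied to a diagonal sequence with $\varepsilon_n=1$, gives $A(p)=\frac12I$.

Stationarity now reads $\int T\varphi\,d\nu=0$. So in a Darboux box $\nu=\nu'\times dt$ for a planar measure $\nu'$. By \eqref{ahlfors}, every point of $\spt\nu'$ is an atom of mass at least $c\varepsilon_0$. This proves the first assertion. If $U=M$, then $\spt\nu$ is a compact one-dimensional submanifold tangent to $T$.
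\end{proof}

Concentration does occur. For example, compose the Hopf map $S^3\to S^2$ with a divergent sequence of M\"obius transformations. These maps satisfy \eqref{morrey} uniformly, and their energy concentrates on a Hopf fibre.

\section{Nowhere Continuous Stationary Maps}\label{s6}

In this section we show that the exponent in \eqref{morrey} is sharp. Every bounded open subset of $\HH$ embeds in a compact quotient of $\HH$, so the following examples lie in the setting of Theorem \ref{reg}.

\begin{theorem}\label{wild}
Let $\Omega\subset\HH$ be a bounded open set, $N$ any closed Riemannian manifold of positive dimension, $1<\sigma<2$ and $\varepsilon>0$. There is a stationary map $f\in S^2_1(\Omega,N)$ such that
\[
\int_{B(p,s)\cap\Omega}|d_Hf|^2\le\varepsilon s^\sigma\qquad\text{for all }p,s,
\]
and the essential image of every nonempty open subset of $\Omega$ is the same nonconstant closed geodesic. In particular, $f$ is nowhere continuous.
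\end{theorem}

The proof uses convex integration in the manner of De Lellis and Sz\'ekelyhidi \cite{DS}, with concentrated tubes modelled on Mikado flows \cite{DaS,MS}. Two further difficulties arise. There is no free pressure, so every error has to be dominated by a stationary stress. Also, the perturbations have to come from circle-valued maps.

\subsection{Stationary stresses near a horizontal line}

By \eqref{flat}, $(a,b,c)$ is stationary if and only if
\begin{equation}\label{adj}
YXa-XYb+(Y^2-X^2)c=0 .
\end{equation}
Using that $T=[X,Y]$ is central, one checks that each of the three summands in
\begin{align*}
\cD(A,B,\Psi)={}&\big(XYA,\ YXA,\ 0\big)+\big((Y^2-X^2)B,\ (Y^2-X^2)B,\ TB\big)\\
&+\big((Y^2+3X^2)\Psi,\ 4X^2\Psi,\ (YX-2XY)\Psi\big)
\end{align*}
solves \eqref{adj}, for arbitrary distributions $A,B,\Psi$. Define $\omega(y,t)\ge0$ by $\omega^2=y^2+(y^4+t^2)^{1/2}$. It is comparable to the distance from the $x$-axis. Let $\mathcal F_d$ be the functions of $(y,t)$ which are smooth off the origin, even in $y$, and homogeneous of degree $d$ under $(y,t)\mapsto(\lambda y,\lambda^2t)$.

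\begin{lemma}\label{tower}
For each $\alpha\in(0,1)$ there are $A,B,\Psi\in\mathcal F_{\alpha-1}$ such that the stationary stress $S_\alpha=\cD(A,B,\Psi)$ satisfies
\[
C^{-1}\omega^{\alpha-3}I\le S_\alpha\le C\omega^{\alpha-3}I .
\]
There is also a stationary stress $D_\alpha$ supported in $B_3$ with $|D_\alpha|\le C\omega^{\alpha-3}$ and
\[
D_\alpha\ge(\omega^{\alpha-3}\one_{B_2}-C\one_{B_3})I .
\]
\end{lemma}

\begin{proof}
Let $b\in\mathcal F_{\alpha-3}$ and $F\in\mathcal F_{\alpha-1}$ be even in $t$, and suppose that
\begin{equation}\label{balance}
\int_\R(b+y^2F_{tt})\,dy=0
\end{equation}
for $t=1$, and hence for all $t\neq0$. The function $H=\int_0^y(b+y^2F_{tt})$ equals $-\int_y^\infty(b+y^2F_{tt})$ for $y>0$. So it extends smoothly off the origin. Put
\[
a=b+(F_y-H)/y,\qquad c=F_t .
\]
Then $a,c\in\mathcal F_{\alpha-3}$. The left side of \eqref{adj} is $\partial_t[-(ya)_y+yb_y+F_{yy}-y^2F_{tt}]$, which vanishes off the axis.

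For large $K$, put $\omega_K(y,t)=\omega(y,t/K)\le\omega$ and $\epsilon=K^{-1-\alpha/2}$, and take
\[
b=K^{-2}\omega_K^{\alpha-3}+\epsilon\,\omega^{\alpha-3},\qquad F=-\omega_K^{\alpha-1}+\epsilon F_1 .
\]
Here $F_1\in\mathcal F_{\alpha-1}$ is even in $t$ and supported in $\{|t|\ge y^2\}$. By homogeneity, the terms without $F_1$ contribute to \eqref{balance} a multiple of $\epsilon$ which is independent of $K$. Since $\int y^2F_1dy$ is an arbitrary multiple of $|t|^{1+\alpha/2}$, we can satisfy \eqref{balance} with $F_1$ independent of $K$.

We have $|b+y^2F_{tt}|\le C\epsilon\,\omega_K^{\alpha-3}$. Use the first formula for $H$ when $y^2\le|t|/K$, and the second otherwise. This gives $|H/y|\le C\epsilon\,\omega_K^{\alpha-3}$. Differentiating $\omega_K$, we obtain
\[
a\ge(1-\alpha-C\epsilon)\,\omega_K^{\alpha-3},\qquad |c|\le\frac{1-\alpha}{2K}\,\omega_K^{\alpha-3}+C\epsilon\,\omega^{\alpha-3}.
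\]
Thus $c^2\le\frac34ab$ for large $K$. Fix such a $K$. Then $S_\alpha=(a,b,c)$ is positive definite and homogeneous, which gives the two-sided bound.

It remains to find the potentials. Choose $\Psi\in\mathcal F_{\alpha-1}$ supported in $\{|t|\le y^2\}$ with $\partial_y^2\int\Psi\,dt=\int(a-b)\,dt$ for $y\ne0$. This is possible because the right side is a multiple of $|y|^{\alpha-1}$. Put
\[
A=\int_{-\infty}^t\big(a-b-\Psi_{yy}+y^2\Psi_{tt}\big),\qquad B=F-y\Psi_y+\Psi .
\]
For $y\ne0$ the integrand has zero integral over $\R$, so $A$ extends to an element of $\mathcal F_{\alpha-1}$. Off the axis, $S_\alpha-\cD(A,B,\Psi)$ is stationary and equals $uI$ for some $u\in\mathcal F_{\alpha-3}$. By \eqref{adj}, $u_t=0$, and so $u=0$. The potentials have $m$-th horizontal derivatives $O(\omega^{\alpha-1-m})$, and $\{\omega<s\}$ has volume $O(s^3)$ per unit length. Cutting off near the axis shows that $S_\alpha=\cD(A,B,\Psi)$ in distributions on $\HH$.

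Finally, let $\chi$ be a cut-off function for $B_2\subset B_3$. Then
\[
\cD(\chi^3A,\chi^3B,\chi^3\Psi)=\chi^3S_\alpha+O(\chi^2\omega^{\alpha-2}+\chi\omega^{\alpha-1}).
\]
Where $\omega/\chi$ is small, the error is absorbed by $\frac12\chi^3S_\alpha$. Elsewhere it is bounded. A multiple of this stress is $D_\alpha$.
\end{proof}

\subsection{Vortices along horizontal polygons}

The current of a circle-valued map $u$ is the horizontal field $j$ with $\nabla u=\sqrt{-1}\,uj$. The map is weakly pseudo-harmonic if and only if $\operatorname{div}j=0$. Its stress is
\[
Q(j)=|j|^2I-j\otimes j .
\]
Let $\mathcal J$ be the set of divergence free currents of maps in $S^2_1(\Omega,S^1)$. It is closed under addition, and it is closed in $L^2$ by Rellich's theorem.

We use Rumin's curl \cite{Ru}. For a horizontal field $\beta=(\beta_1,\beta_2)$, put
\[
\beta_0=X\beta_2-Y\beta_1,\qquad \curl\beta=(Y\beta_0-T\beta_2,\ T\beta_1-X\beta_0).
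\]
The form $\tilde\beta=\beta_1dx+\beta_2dy+\beta_0\theta_0$ is the only extension of $\beta$ with $d\tilde\beta(X,Y)=0$, and $d\tilde\beta=\iota_{\curl\beta}dV$. The operator $\curl$ is formally self-adjoint, annihilates gradients, and has divergence free values.

\begin{lemma}\label{vortex}
There are horizontal fields $\beta^1,\beta^2$, smooth and homogeneous of degree $-2$ on $\HH\setminus\{0\}$, such that $\beta^i_p(q)=\beta^i(p^{-1}q)$ has the following properties.
\begin{enumerate}[(i)]
\item $v_i(p)=\int\beta^i_p\cdot\curl v$ for every divergence free $v\in C_c^\infty$.
\item For every closed horizontal polygon $\Gamma$, the field $j_\Gamma(p)=2\pi\big(\oint_\Gamma\beta^1_p,\oint_\Gamma\beta^2_p\big)$ belongs to $\mathcal J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G(p,q)$ be the fundamental solution of $-\Delta_H$, which is homogeneous of degree $-2$. The two-form $\Xi_p=-\iota_{\nabla_qG}dV$ is closed off $p$ and has integer periods. Let $\Xi^i$ be its derivative in $p$ along $X_i$ at $p=0$, where $(X_1,X_2)=(X,Y)$. This is a closed form, homogeneous of degree $-1$. So $\Xi^i=d(-\iota_Z\Xi^i)$, where $Z$ generates the dilations. Let $\beta^i$ be the horizontal part of $-\iota_Z\Xi^i$.

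By homogeneity, $\curl\beta^i_p=-\nabla_qX_i^pG+b^i\delta_p$ in distributions, for a constant vector $b^i$. Pairing with gradients shows that $b^i$ is the $i$-th unit vector. Pairing with $v$ gives (i).

For $p\notin\Gamma$, let $\psi(p)$ be the integral of $\Xi_p$ over a chain which bounds $\Gamma$ and avoids $p$. It is well defined modulo $\mathbb Z$ and locally harmonic. By Stokes' theorem, $\exp(2\pi\sqrt{-1}\psi)$ has current $j_\Gamma$ off $\Gamma$, and $|j_\Gamma|\le C/d(\cdot,\Gamma)$. The $s$-neighbourhood of $\Gamma$ has volume $O(s^3)$. Hence $j_\Gamma\in L^2(\Omega)$, and $\Gamma$ can be cut off with energy $O(s)$. This proves (ii).
\end{proof}

Let $\HH_{\mathbb Z}$ be the lattice generated by $\exp X$ and $\exp Y$. It has covolume one. Let $\Gamma_1,\Gamma_2$ be the closed horizontal polygons in its Cayley graph given by the group commutators $[\exp Y,[\exp X,\exp Y]]$ and $[\exp X,[\exp X,\exp Y]]$. As a cycle, $\Gamma_1$ is the boundary of a unit square with sides $Y,T$, plus the difference of a loop and one of its left translates. The same holds for $\Gamma_2$ with sides $X,T$. Thus, with suitable orientations,
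\begin{equation}\label{moments}
\oint_{\Gamma_i}\beta=(\curl\beta)_i\qquad\text{whenever $\curl\beta$ is constant.}
\end{equation}
This applies to all polynomial fields of homogeneous degree at most two. For degree at most one, both sides vanish. Let $\Gamma_{i,q}^h$ be $\Gamma_i$ dilated by $h$ and translated by $q$. Taylor's inequality \cite{FS} gives
\begin{equation}\label{taylor}
\oint_{\Gamma^h_{i,q}}\beta=h^3(\curl\beta)_i(q)+O\Big(h^4\sup_{B(q,Ch)}|\nabla^3\beta|\Big).
\end{equation}

\subsection{The iteration}

For $S\ge0$, put
\[
\|S\|_\sigma=\sup_{p,s}s^{-\sigma}\int_{B(p,s)\cap\Omega}\tr S .
\]
Call $(j,S)$ \emph{admissible} if $j\in\mathcal J$, $S\in L^1(\Omega)$ is stationary, $\|S\|_\sigma<\infty$, and outside a closed null set $j$ and $S$ are continuous and $S-Q(j)$ is positive definite.

\begin{lemma}\label{step}
Let $(j,S)$ be admissible, $R=S-Q(j)$ and $\eta>0$. Let $e$ be a constant unit vector and $g\in C_c^\infty(\Omega)$. Suppose that $g^2e\otimes e\le R$ and that $j$ is bounded on $\spt g$. Then there is a sequence of admissible pairs $(j+w,S')$ along which
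\begin{enumerate}[(i)]
\item $S'-Q(j+w)\ge R-g^2e\otimes e$;
\item $\limsup\|S'\|_\sigma\le(1+\eta)\|S\|_\sigma$ and $\limsup\int_\Omega\tr S'\le(1+\eta)\int_\Omega\tr S$;
\item $w\to0$ in $L^1(\Omega)$, and $|w|^2\rightharpoonup\frac12g^2$ as measures on $\overline\Omega$;
\item $w$ is smooth outside neighbourhoods of $\spt g$ which shrink to $\spt g$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a rotation, $e=X$. The sequence is indexed by $\rho\to0$. Put $\delta=(2-\sigma)/20$ and
\[
L=\rho^{-\delta},\qquad \xi=\frac L\rho,\qquad k=\frac{L^4}\rho,\qquad h=\frac\rho{L^2},\qquad r^3=L^8\rho,\qquad W=Lr^3 .
\]
Then $k^2=(r/\rho)^3$, $k\xi^2=h^{-3}$ and $rL^2\le1$. We choose $\rho$ so that $r/\rho$ is a power of two. Constants below do not depend on $\rho$.

Call a sequence of functions $E\ge0$ \emph{negligible} if there are stationary stresses $G\ge EI$ in $L^1(\Omega)$, continuous off closed null sets, with $\|G\|_\sigma\to0$. Finite sums of negligible sequences are negligible, and negligible sequences tend to zero in $L^1(\Omega)$.

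\smallskip\noindent\emph{Step 1: arrays of tubes.}
For a function $F(y,t)$, put
\[
F^\sharp(x,y,t)=W\sum_{m,n\in\mathbb Z}F(y-mr,\ t-nLr^2+mrx).
\]
Each summand is a left translate of $F$. For fixed $x$, the mean of $F^\sharp$ over any $r\times Lr^2$ rectangle is $\int F$. The slices $x=\mathrm{const}$ of a ball of radius $\ell$ lie in $C\ell\times C\ell^2$ rectangles. Hence, for $F\ge0$,
\[
\int_{B(p,\ell)}F^\sharp\le C\ell W\Big(1+\frac\ell r\Big)\Big(1+\frac{\ell^2}{Lr^2}\Big)\int F\le C(\ell^4+LW\ell)\int F .
\]
Suppose that $F$ is obtained by averaging a nonnegative function in $t$ over an interval of length at least $\rho^2$. Then for $\ell\le\rho$ the first bound improves by the factor $C(\ell/\rho)^2$. Since $LW\rho^{1-\sigma}=L^{-10}$, such an $F$ satisfies, for all $\ell$,
\begin{equation}\label{count}
\int_{B(p,\ell)}F^\sharp\le C(\ell^4+L^{-10}\ell^\sigma)\int F .
\end{equation}

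By an \emph{array} we mean $F^\sharp$, where $F$ is the average of $s^{-3}\one_{\{|y|\le s,|t|\le s^2\}}$ over translations in $t$ ranging in $[-s',s']$, with $\rho\le s\le C$ and $\rho^2\le s'\le C$. We claim that
\begin{equation}\label{negl}
L^{-1}\times\big(\text{a sum of $O(\log^2\rho)$ arrays}\big)\quad\text{is negligible.}
\end{equation}
Take $\alpha=\delta/2$. By Lemma \ref{tower}, the average of $Cs^{-\alpha}S_\alpha$ over translations in $t$ ranging in $[-s^2,s^2]$ dominates $s^{-3}\one_{\{|y|\le s,|t|\le s^2\}}I$. Average it again over $[-s',s']$, and sum with weight $W$ over the finitely many $(m,n)$ whose tubes meet $\Omega$. This gives a stationary stress which dominates the array and is continuous off the planes $y=mr$. Only a bounded range of $(y,t)$ is involved, and $\omega^{\alpha-3}$ is locally integrable. So \eqref{count} bounds the norm of this stress by $C\rho^{-\alpha}=CL^{1/2}$, and \eqref{negl} follows.

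\smallskip\noindent\emph{Step 2: moving stress into the tubes.}
Let $\zeta\in C_c^\infty(-1,1)$ be even and nonnegative with $\sum_n\zeta(\cdot-n)^2=1$. Put $\pi_0(y,\tau)=\zeta(y)^2\zeta(\tau)^2$ and
\[
P_s=\Big(\frac1{Ls^3}\,\pi_0\Big(\frac ys,\frac t{Ls^2}\Big)\Big)^\sharp .
\]
Then $P_r=1$. The difference $P_s-P_{2s}$ arises in the same way from $F=\pi_0-\frac18\pi_0(y/2,\tau/4)$, which is even in $y$ and has zero integral. There are $A,B,\Psi\in C_c^\infty(\R^2)$ with
\[
F=A_\tau+\Psi_{yy},\qquad B_y=yA_\tau .
\]
Indeed, take $A=\zeta(y)^2\int_{-\infty}^\tau\int_\R F$, and integrate in $y$ using evenness. Evaluating at $\tau=t/L$, we compute
\[
\cD(LA,B,\Psi)=A_\tau\,e\otimes e-(yA_\tau)_yI+B_{yy}I+\Psi_{yy}\,e\otimes e+O(L^{-1})=F\,e\otimes e+O(L^{-1}).
\]
Dilate these potentials to scale $s$, multiply them by $s^2(r/s)^3$, and sum their translates over $(m,n)$. Then multiply by $g^2$ and apply $\cD$. The terms in which $g^2$ is differentiated have relative size $O(sL)=O(L^{-1})$. Summing over $s=\rho,2\rho,\dots,r/2$, we obtain a smooth stationary stress $D$ such that, by \eqref{negl},
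\begin{equation}\label{funnel}
|D-g^2(P_\rho-1)\,e\otimes e|\quad\text{is negligible.}
\end{equation}

\smallskip\noindent\emph{Step 3: a divergence free field in the tubes.}
Let $\cT$ be the $\rho$-neighbourhood of $\spt P_\rho$. Then $k^2\one_\cT$ is bounded by a constant times an array. The function $\sqrt{P_\rho}$ is smooth, with $m$-th horizontal derivatives $O(k\rho^{-m})$. Put
\[
v=\curl\big(0,\ \xi^{-2}g\sqrt{P_\rho}\cos\xi x\big)=\big(0,\ g\sqrt{P_\rho}\cos\xi x\big)+O(kL^{-1}\one_\cT).
\]
Then $\operatorname{div}v=0$, $|\nabla^mv|\le Ck\xi^m$, $\|v\|_{L^1}\le C/k$ and $|v|^2\rightharpoonup\frac12g^2$. Since $j$ is bounded on $\spt g$,
\begin{equation}\label{quad}
Q(j+v)\le Q(j)+g^2P_\rho\,e\otimes e+CL^{-1}k^2\one_\cT I .
\end{equation}

\smallskip\noindent\emph{Step 4: replacing $v$ by vortices.}
Let $q$ range over the lattice $\HH_{\mathbb Z}$ dilated by $h$, and let $n_{i,q}$ be a nearest integer to $hv_i(q)/2\pi$. Put
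\[
\Gamma=\sum_{i,q}n_{i,q}\Gamma^h_{i,q},\qquad w=j_\Gamma\in\mathcal J .
\]
The cycle $\Gamma$ lies within distance $Ch$ of $\spt v$, which gives (iv).

Every edge of $\Gamma$ has bounded multiplicity. Indeed, rounding contributes $O(1)$. Before rounding, the multiplicity is a fixed signed sum of values of $hv_i/2\pi$ at nearby lattice points. By \eqref{moments} for fields of degree at most one, this sum annihilates affine functions of $(x,y)$. So it is $O(h^3\sup|\nabla^2v|)=O(1)$.

We show that $|w-v|^2$ is negligible. By Lemma \ref{vortex},
\[
w_i(p)-v_i(p)=2\pi\oint_\Gamma\beta^i_p-\int\beta^i_p\cdot\curl v .
\]
Put $\lambda_0=h\sqrt L$. Split $\beta^i_p$ smoothly into a part supported in $B(p,2\lambda_0)$ and dyadic pieces $\beta_\lambda$, $\lambda>\lambda_0$, with $|\nabla^m\beta_\lambda|\le C\lambda^{-2-m}$. For $p\in\Omega$, only $O(|\log\rho|)$ pieces contribute.

The first part contributes only when $p\in\cT$. There are $O((\ell/h)^4)$ edges within distance $\ell\ge h$ of $p$, and $|\curl v|\le Ch^{-3}$. So this contribution is at most
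\[
C\lambda_0^2h^{-3}\one_\cT+C\sqrt V=CkL^{-1}\one_\cT+C\sqrt V,\qquad V(p)=\sum_{\mathfrak e:\,d(p,\mathfrak e)\le h}d(p,\mathfrak e)^{-2},
\]
where $\mathfrak e$ runs over the edges of $\Gamma$. For a piece $\beta_\lambda$, \eqref{taylor} turns $2\pi\oint_\Gamma\beta_\lambda$ into a Riemann sum for $\int v\cdot\curl\beta_\lambda=\int\beta_\lambda\cdot\curl v$. The errors from rounding, from \eqref{taylor} and from the Riemann sum add up to at most
\[
C\Big(\frac1h+\frac{kh}\lambda+k\xi h\Big)\frac{|\cT\cap B(p,C\lambda)|}{\lambda^4}\le\frac{Ck}{\sqrt L}\,\frac{|\cT\cap B(p,C\lambda)|}{\lambda^4}.
\]
Squaring, we obtain
\[
|w-v|^2(p)\le CV(p)+CL^{-1}k^2\one_\cT(p)+CL^{-1}|\log\rho|\sum_\lambda\lambda^{-4}\int_{B(p,C\lambda)}k^2\one_\cT .
\]
The mean over balls of radius $\lambda$ of an array with parameter $s$ is bounded by a constant times an array with parameter $C(s+\lambda)$. So the terms other than $V$ are negligible by \eqref{negl}.

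For $V$, use $D_\alpha$ from Lemma \ref{tower} with $\alpha=\sigma-1$, noting that $\omega^{-2}\le C\omega^{\alpha-3}$ on $B_2$. Dilate it by $h$, multiply it by $Ch^{-2}$, and move it by an isometry to each edge $\mathfrak e$. The resulting stationary stresses $D_{\mathfrak e}$ satisfy
\[
\sum_{\mathfrak e}D_{\mathfrak e}\ge(V-Ch^{-2}\one_\cT)I ,
\]
and $h^{-2}\one_\cT=L^{-4}k^2\one_\cT$ is negligible. On a ball of radius $\ell\le h$, the integral of $\sum|D_{\mathfrak e}|$ is at most $Ch^{2-\sigma}\ell^\sigma$. For $h\le\ell\le C$ it is at most $C\int_{B(p,C\ell)}h^{-2}\one_\cT\le CL^{-4}\ell^\sigma$, by \eqref{count}. Hence $V$ is negligible, and so is $|w-v|^2$. Together with Step 3 this proves (iii).

\smallskip\noindent\emph{Step 5: the new stress.}
Let $G_1$ be a stress, as in the definition of negligible, which dominates the sum of the errors in \eqref{funnel} and \eqref{quad}. Let $G_2$ be one which dominates $|w-v|^2$. Put
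\[
S'=(1+\eta)(S+D+G_1)+(1+\eta^{-1})G_2+\rho I .
\]
This stress is stationary. We have
\[
S+D+G_1\ge Q(j+v)+R-g^2e\otimes e,\qquad Q(j+w)\le(1+\eta)Q(j+v)+(1+\eta^{-1})|w-v|^2I .
\]
These inequalities give (i) and strict positivity. For (ii) it remains to note that
\[
\int_{B(p,\ell)}g^2(P_\rho-1)\le o(1)\,\ell^\sigma\quad\text{uniformly in $p$ and $\ell$.}
\]
For small $\ell$ this follows from \eqref{count}. For $\ell$ bounded below, it holds because $P_\rho$ has mean one on rectangles whose diameters tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
First let $N=S^1$. Let $(O_n)$ list a countable base of nonempty open subsets of $\Omega$, each infinitely often. Start from $j_0=0$ and $S_0=cI$, with $c>0$ so small that $\|S_0\|_\sigma<\varepsilon$. We construct admissible pairs $(j_n,S_n)$ and horizontal fields $\phi_n\in C_c^\infty(O_n)$ with $\|\phi_n\|_{L^1}\le1$. With $R_n=S_n-Q(j_n)$, they will satisfy
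\begin{gather*}
\|S_n\|_\sigma<\varepsilon,\qquad \int j_n\cdot\phi_l>l\quad(l<n),\\
\int\tr R_{n+1}\le\frac{19}{20}\int\tr R_n,\qquad \int|j_{n+1}-j_n|^2\le\int\tr R_n .
\end{gather*}

Near each point outside the exceptional closed null set of $(j_n,S_n)$, we have $R_n\ge\frac14(\tr R_n)\,e\otimes e$ for a constant unit vector $e$. Hence there are finitely many functions $g_i\in C_c^\infty$, with disjoint supports avoiding this set, and unit vectors $e_i$, such that
\[
g_i^2\,e_i\otimes e_i\le R_n,\qquad \sum_i\int g_i^2\ge\frac15\int\tr R_n .
\]
We can arrange that some $g_i$ does not vanish identically on $O_n$.

Apply Lemma \ref{step} successively to the pairs $(g_i,e_i)$, with $\eta$ and $\rho$ small. Properties (i) and (iv) keep its assumptions valid for the remaining pairs. By (iii) the increments tend weakly to zero in $L^2$. So the finitely many strict inequalities involving the $\phi_l$ persist. Also, the increase of $\int|j|^2$ and the squared norm of the total increment are both as close as we like to $\frac12\sum\int g_i^2$. With (ii), this gives the bound on $\|S_{n+1}\|_\sigma$ and the two inequalities in the second line.

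In the step where $g_i\not\equiv0$ on $O_n$, the fields $j+w$ converge to $j$ in $L^1(O_n)$, but no subsequence does so in $L^2(O_n)$. So their $L^\infty(O_n)$ norms tend to infinity. This lets us choose $\phi_n$, and the later steps preserve its inequality.

The sequence $j_n$ converges in $L^2$ to the current $j\in\mathcal J$ of a map $u$, and $R_n\to0$ in $L^1$. Hence $Q(j)=\lim S_n$ is stationary and $\|Q(j)\|_\sigma\le\varepsilon$. Moreover $\int j\cdot\phi_l\ge l$ for all $l$, so $j$ is essentially unbounded on every open set. If $u$ omitted an arc on an open set, it would have a phase in $S^2_1$ there. This phase would be weakly harmonic, hence smooth, and $j$ would be locally bounded. So the essential image of every nonempty open set is $S^1$.

For general $N$, the Lyusternik-Fet theorem gives a nonconstant closed geodesic $\gamma:S^1\to N$. Put $f=\gamma\circ u$. Then $\nabla f=\gamma'(u)j$, and $\Delta_Hf=\gamma''(u)|j|^2$ is normal to $N$. Also $S_f=|\gamma'|^2Q(j)$, and $|\gamma'|$ is constant. After replacing $\varepsilon$ by $\varepsilon/|\gamma'|^2$, the map $f$ has all the required properties.
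\end{proof}

\end{document}
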